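\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\operatorname{\mathbb{E}}}
\newcommand{\del}{\partial}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Lift}{\mathcal{L}}
\newcommand{\kpa}{{\boldsymbol{\kappa}}}
\newcommand{\bp}{{\mathbf{p}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\TA}{{\mathtt{a}}}
\newcommand{\TB}{{\mathtt{b}}}
\newcommand{\TX}{{\mathtt{x}}}
\newcommand{\TY}{{\mathtt{y}}}
\newcommand{\TZ}{{\mathtt{z}}}
\newcommand{\Ti}{{\mathtt{1}}}
\newcommand{\Tab}{\Theta_{\TA\TB}}
\newcommand{\Tba}{\Theta_{\TB\TA}}

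\title{A Short Proof of the Spectral Decomposition of Word Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Even-Zohar, Lakrec and Tessler graded the linear combinations of subword counts in a random text by their order of magnitude. They also diagonalized the limiting covariance, both for independent letters and for a uniformly shuffled two-letter text. We give short proofs of all four of their main theorems, with the same components, dimensions and eigenvalues.

The deepest of these, the two-sample spectrum, follows from one count of pairs of occurrences and three identities for a bilinear form on words. The proof uses neither U-statistics nor the spectral theory of the random-to-random shuffle. For independent letters, the eigenvalues are obtained exactly at every text length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word Statistics}

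Many familiar statistics of a sequence, from the bias of a coin to the rank tests for comparing two samples, depend only on how often short patterns appear in it. For words $u\in\Sigma^k$ and $w\in\Sigma^n$ over a finite alphabet $\Sigma=\{\TA,\TB,\dots\}$, let $\#u(w)$ be the number of sets of $k$ positions of $w$ that spell $u$ from left to right. Thus $\#\mathtt{ab}(\mathtt{abab})=3$. A formal combination $f=\sum_u f_u u$ gives the \emph{word statistic} $\#f=\sum_u f_u\#u$. The text $w$ is drawn from one of two models.
\begin{itemize}
\item \textbf{One-Sample, $\mathcal W(n,\bp)$.} The $n$ letters are independent, with a common distribution $\bp=(p_\TA,p_\TB,\dots)$ of full support.
\item \textbf{Multi-Sample, $\mathcal W'(\bn)$.} The text is a uniformly random arrangement of $n=\sum_\TX n_\TX$ letters, of which $n_\TX$ equal $\TX$.
\end{itemize}

\subsection{Spaces of Subword Counts}

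Because of cancellations, different combinations of $k$-letter words fluctuate on different scales. Even-Zohar, Lakrec and Tessler \cite{ELT} split the space of combinations according to scale, and then into principal components. Their work culminates in the spectrum of the two-sample model, Theorem~\ref{main4} below. We know of no proof of it other than theirs.

That proof passes from generalized U-statistics to a family of merging operators on a three-letter alphabet. These are shown to be proportional, by means of sign-reversing involutions on tableaux. One of them is then diagonalized by commuting it, term by term, past a lifting operator. The completeness and dimensions of the eigenspaces are taken from the analysis of the random-to-random shuffle by Dieker and Saliola \cite{DS}. That analysis has since been extended and simplified \cite{ABCCL,BCGS}.

Here each of these steps is replaced by a short direct argument.
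\begin{itemize}
\item Counting pairs of occurrences expresses all second moments through a single bilinear form $B$, evaluated on the \emph{marginals} of the statistics (Lemma~\ref{moment}).
\item For two samples, the leading marginals all agree up to sign. This is read off from the expression $\TA\TB-\TB\TA$ (Lemma~\ref{transfer}).
\item We let $B$ pair words of \emph{different} lengths. An insertion or a replacement can then be moved from one argument to the other in one line (Lemma~\ref{three}), and the eigenvalues follow.
\item Completeness, orthogonality and dimensions are proved by linear algebra (Proposition~\ref{complete}).
\end{itemize}
The only results we quote are Young's rule and the branching rule for the symmetric group, stated in \S\ref{repr}.

Several ingredients are borrowed, although we prove them again. The word operators, their commutators, the lifting operator and the decomposition in Proposition~\ref{complete} come from \cite{DS}. On words of equal length, $B$ is the merging matrix of \cite[\S3.2]{ELT}, where both of its descriptions are given and one is traced to Janson and Nowicki \cite{JN}. The plan of finding the eigenvalues first for insertions and then for lifts is that of \cite[\S4.2]{ELT}. Lemma~\ref{rank} is a version of the averaging lemma in \cite[\S4.1]{ELT}, in the spirit of \cite[Chapter~8]{Dia}. Our expansion of a product of two subword counts is the infiltration product of Chen, Fox and Lyndon \cite{CFL}. The up--down calculation in \S\ref{one} is the usual one for $\mathfrak{sl}_2$ and for differential posets \cite{Sta}, and is used in \cite{ELT} as well. The shortcut is to continue it up to the length of the text.

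\subsection{Main Results}

The following are Theorems 1--4 of \cite{ELT}, with the exact formula in Theorem~\ref{main2} added. The components are defined in \S\ref{defs}.

In the one-sample model, let $d=|\Sigma|$ and $\bar\#f=\#f/\binom nk$ for $f\in W_k:=\R\Sigma^k$. We will obtain decompositions, orthogonal for an inner product $\langle-,-\rangle_\bp$,
$$W_k=\bigoplus_{r=0}^kW_{kr},\qquad W_{kr}=\bigoplus_{m=0}^{k-r}W_{krm},\qquad \dim W_{krm}=\tbinom{r+m-1}{m}(d-1)^r\quad(r\ge1).$$

\begin{thm}[One-sample grading]\label{main1}
Let $0\ne f\in W_{kr}$. Under $\mathcal W(n,\bp)$, the quantity $n^r\Exp[(\bar\#f)^2]$ has a finite positive limit as $n\to\infty$. If $f'\in W_{kr'}$ with $r'\ne r$, then $\Exp[\bar\#f\,\bar\#f']=0$.
\end{thm}

\begin{thm}[One-sample spectrum]\label{main2}
Let $f\in W_{krm}$ and $f'\in W_k$. Under $\mathcal W(n,\bp)$, for all $n\ge k$,
$$\Exp[\#f\,\#f']=\binom{n+m}{k+m}\binom{n-r-m}{k-r-m}\langle f,f'\rangle_\bp .$$
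Consequently
$$\lim_{n\to\infty}n^r\Exp[\bar\#f\,\bar\#f']=\frac{(k!)^2\,\langle f,f'\rangle_\bp}{(k+m)!\,(k-r-m)!}.$$
\end{thm}

In the multi-sample model, fix a \emph{composition} $\kpa=(k_\TA,k_\TB,\dots)$ with $k_\TA\ge k_\TB\ge\dots>0$ and sum $k$. Let $W_\kpa$ be spanned by the words having $k_\TX$ copies of each $\TX$, with the inner product $\langle-,-\rangle$ in which words are orthonormal. For $f\in W_\kpa$ put $\tilde\#f=\#f/\prod_\TX\binom{n_\TX}{k_\TX}$. This space is an orthogonal sum of components $W_{\kpa r}$, where $0\le r\le k-k_\TA$.

\begin{thm}[Multi-sample grading]\label{main3}
Let $0\ne f\in W_{\kpa r}$, and let $n\to\infty$ with $n_\TX/n\to p_\TX>0$ for each $\TX$. Under $\mathcal W'(\bn)$, the quantity $n^r\Exp[(\tilde\#f)^2]$ has a finite positive limit, depending only on $f$ and $\bp$. If $f'\in W_{\kpa r'}$ with $r'\ne r$, then $n^{(r+r')/2}\Exp[\tilde\#f\,\tilde\#f']\to0$.
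\end{thm}

For two letters and $1\le r\le k_\TB$, we will obtain the orthogonal refinement
\begin{equation}\label{refine}
W_{\kpa r}=\bigoplus_{i=0}^{k-2r}\bigoplus_{j=0}^{r-1}W_{\kpa rij},\qquad
\dim W_{\kpa rij}=\frac{(k-2r-i+j+1)\,(k-i-j-2)!}{(k-r-i)!\,(r-j-1)!}.
\end{equation}

\begin{thm}[Two-sample spectrum]\label{main4}
Let $\kpa=(k_\TA,k_\TB)$, $f\in W_{\kpa rij}$ and $f'\in W_{\kpa r'i'j'}$. Under $\mathcal W'(n_\TA,n_\TB)$, as $n_\TA,n_\TB\to\infty$ at arbitrary rates,
$$\Bigl(\frac{n_\TA n_\TB}{n}\Bigr)^{(r+r')/2}\Exp[\tilde\#f\,\tilde\#f']\;\longrightarrow\;\Lambda_{\kpa rij}\,\langle f,f'\rangle,$$
where
$$\Lambda_{\kpa rij}=\frac{(k_\TA!)^2(k_\TB!)^2\,(k-2r)!\,(k-2r+1)!}{(k_\TA-r)!\,(k_\TB-r)!\;i!\,(2k-r-i-j)!\,(k-2r+1+j)!}.$$
The limit vanishes unless $(r,i,j)=(r',i',j')$.
\end{thm}

\subsection{Examples}

Two small cases illustrate the normalizations.

\begin{ex}[Coin Flips]
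For a fair coin, $f=\mathtt{HT}-\mathtt{TH}$ lies in $W_{211}$ and $\langle f,f\rangle_\bp=\frac12$. Theorem~\ref{main2} gives $\Exp[(\#f)^2]=\frac12\binom{n+1}{3}$. This agrees with the direct expression $\#f=\frac12\sum_{t=1}^n\pm(n+1-2t)$, in which the signs are independent.
\end{ex}

\begin{ex}[The Cram\'er--von Mises Test]
In the notation of \S\ref{two}, the vector $\xi=\mathtt{aab}-2\,\mathtt{aba}+\mathtt{baa}$ spans $K^{(2,1)}$, and
$$\Lift\xi=2\,\mathtt{aabb}+2\,\mathtt{bbaa}-\mathtt{abab}-\mathtt{baba}-\mathtt{abba}-\mathtt{baab}\;\in\;W_{(2,2)201}.$$
The combination that \cite{ELT} associates with this test is $\frac16\Lift\xi$, of squared norm $\frac13$. Since $\Lambda_{(2,2)201}=\frac1{15}$, its variance is asymptotic to the classical value $\frac1{45}(\frac1{n_\TA}+\frac1{n_\TB})^2$.
\end{ex}

\section{Decompositions}\label{defs}

We recall the components of \cite{ELT}, and prove along the way the few properties of word operators that we need.

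\subsection{The Algebra of Words}

Consider formal combinations of words of all lengths over some alphabet, multiplied by concatenation, with the words as an orthonormal basis. The \emph{insertion} $\sh_\TX$ sends a word to the sum of all ways to insert one $\TX$. The \emph{deletion} $\del_\TX$ sums all ways to delete one $\TX$, and the \emph{replacement} $\Theta_{\TX\TY}$ sums all ways to change one $\TX$ into $\TY$. For example,
$$\sh_\TA\,\mathtt{ab}=2\,\mathtt{aab}+\mathtt{aba},\qquad \del_\TA\,\mathtt{aab}=2\,\mathtt{ab},\qquad \Tab\,\mathtt{aab}=\mathtt{bab}+\mathtt{abb}.$$
The adjoints are $\sh_\TX^*=\del_\TX$ and $\Theta_{\TX\TY}^*=\Theta_{\TY\TX}$. Deletions and replacements are derivations, and $\Theta_{\TX\TX}$ multiplies a word by its number of $\TX$s.

\begin{lemma}\label{comm}
Deletions commute with each other, and so do insertions. Moreover,
$$[\del_\TZ,\Theta_{\TX\TY}]=\delta_{\TY\TZ}\,\del_\TX,\qquad
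[\Theta_{\TX\TY},\sh_\TZ]=\delta_{\TX\TZ}\,\sh_\TY,\qquad
[\Tba,\Tab]=\Theta_{\TA\TA}-\Theta_{\TB\TB},$$
and on words of length $k$,
$$[\del_\TX,\sh_\TY]=\Theta_{\TX\TY}+(k+1)\,\delta_{\TX\TY}.$$
\end{lemma}

\begin{proof}
A commutator of derivations is a derivation. Hence the relations without insertions need only be checked on single letters, where they are immediate. Taking adjoints gives all the others except the last.

In $\del_\TX\sh_\TY$, deleting the newly inserted letter contributes $(k+1)\delta_{\TX\TY}$. If an old $\TX$ is deleted, then the two insertion slots adjacent to it become one. So we get the corresponding terms of $\sh_\TY\del_\TX$, and one extra word in which $\TY$ stands in place of that $\TX$.
\end{proof}

\subsection{Components in the One-Sample Model}

Let $\langle f,f'\rangle_\bp=\sum_u p_{u_1}\cdots p_{u_k}f_uf'_u$ on $W_k$. Complete $\Ti:=\sum_{\TX\in\Sigma}\TX$ to an orthonormal basis $D$ of $W_1$. Then $D^k$ is an orthonormal basis of $W_k$, so Lemma~\ref{comm} applies with the alphabet $D$. Write $\sh=\sh_\Ti$ and $\del=\del_\Ti$. These are adjoint for $\langle-,-\rangle_\bp$.

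\begin{definition}
$W_{kr}$ is the span of the words in $D^k$ with exactly $r$ letters other than $\Ti$. Inside $W_{kr}$, for $0\le m\le k-r$, let
$$W_{krm}:=\ker\del^{k-r-m+1}\cap(\ker\del^{k-r-m})^\perp .$$
\end{definition}

\subsection{Components in the Multi-Sample Model}\label{repr}

The symmetric group $S_k$ acts orthogonally on $W_\kpa$ by reordering positions, and replacements commute with this action. Its simple real modules are the Specht modules $S^\lambda$, indexed by the partitions $\lambda$ of $k$. We quote two textbook facts \cite[\S2.8, \S2.11]{Sag}.
\begin{itemize}
\item By the \emph{branching rule}, $S^\lambda$ has a nonzero vector fixed by the subgroup $S_m\le S_k$ if and only if $\lambda_1\ge m$.
\item By \emph{Young's rule}, every $S^\lambda$ occurring in $W_\kpa$ has $\lambda_1\ge k_\TA$. For two letters and $p\ge q$, we have $W_{(p,q)}\cong\bigoplus_{r=0}^qS^{(p+q-r,r)}$.
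\end{itemize}

\begin{definition}
$W_{\kpa r}$ is the sum of all submodules of $W_\kpa$ isomorphic to some $S^\lambda$ with $\lambda_1=k-r$.
\end{definition}

These spaces are pairwise orthogonal, since nonisomorphic simple submodules are.

\subsection{Components in the Two-Sample Model}\label{two}

For $p\ge q\ge0$, the Specht module $S^{(p,q)}$ is by definition the span in $W_{(p,q)}$ of all reorderings of
\begin{equation}\label{generator}
(\TA\TB-\TB\TA)^q\,\TA^{p-q}.
\end{equation}
For other $p,q$ we set $S^{(p,q)}=0$. The following description is classical \cite[\S17]{Jam}.

\begin{lemma}\label{specht}
$S^{(p,q)}$ is the kernel of $\Tba$ on $W_{(p,q)}$, for all $p,q\ge0$.
\end{lemma}

\begin{proof}
For $g\in W_{(p,q)}$, Lemma~\ref{comm} gives
\begin{equation}\label{norms}
\|\Tab g\|^2-\|\Tba g\|^2=(p-q)\|g\|^2 .
\end{equation}
So the kernel is zero if $p<q$. The case $q=0$ is trivial. If $p\ge q\ge1$, then $\Tab$ is injective on $W_{(p+1,q-1)}$ by \eqref{norms}, so its adjoint $\Tba$ maps $W_{(p,q)}$ onto that module. By Young's rule, the kernel is the unique copy of $S^{(p,q)}$.
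\end{proof}

In particular, for $p\ge q\ge0$ the dimension of $S^{(p,q)}$ is $s(p,q):=\binom{p+q}{q}-\binom{p+q}{q-1}$. Binomial coefficients with a negative lower index are zero. In the same range, the \emph{lifting} operator on $W_{(p,q)}$ is
$$\Lift:=\sh_\TB-\frac{1}{p-q+1}\,\Tab\,\sh_\TA .$$

\begin{lemma}\label{lift}
Let $g\in S^{(p,q)}$ with $p\ge q\ge0$.
\begin{enumerate}
\item[(a)] $\sh_\TA g\in S^{(p+1,q)}$, $\;\del_\TB g\in S^{(p,q-1)}$, and $\Lift g\in S^{(p,q+1)}$.
\item[(b)] $\langle\Lift g,h\rangle=\langle g,\del_\TB h\rangle$ for all $h\in S^{(p,q+1)}$.
\item[(c)] $\sh_\TA\Lift g=\frac{p-q+2}{p-q+1}\,\Lift\,\sh_\TA g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemmas~\ref{comm} and~\ref{specht}. The operator $\Tba$ commutes with $\sh_\TA$ and with $\del_\TB$. Also $\Tba\sh_\TB g=\sh_\TA g$ and $\Tba\Tab\sh_\TA g=(p+1-q)\sh_\TA g$, so $\Tba\Lift g=0$. This proves (a). In (b), the second term of $\Lift$ contributes nothing since $\Tba h=0$. For (c), substitute $\sh_\TA\Tab=\Tab\sh_\TA-\sh_\TB$.
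\end{proof}

\begin{definition}\label{components}
Let $K^{(p,q)}:=S^{(p,q)}\cap\ker\del_\TA$. For $0\le i\le p-q$ and $0\le j\le q-1$, let
$$S^{(p,q)}_{ij}:=\Lift^j\,\sh_\TA^i\,K^{(p-i,q-j)}\;\subseteq\;S^{(p,q)}.$$
The components in Theorem~\ref{main4} are $W_{\kpa rij}:=\Tab^{k_\TB-r}S^{(k-r,r)}_{ij}$.
\end{definition}

\section{One-Sample}\label{one}

The idea is to view the random variable $\#f$ as a vector in $W_n$, obtained from $f$ by repeated insertion.

\subsection{Proof of Theorem~\ref{main2}}

Fix $r\ge0$, and let $Z_m$ be the kernel of $\del$ on $W_{(r+m)r}$. By Lemma~\ref{comm}, $[\del,\sh]=2\ell-r+1$ on $W_{\ell r}$. Summing over $r+m\le\ell<r+m+t$ gives
\begin{equation}\label{ladder}
\del\,\sh^t\xi=t(t+r+2m)\,\sh^{t-1}\xi\qquad(\xi\in Z_m,\ t\ge1).
\end{equation}

\begin{lemma}
$W_{krm}=\sh^{k-r-m}Z_m$, and $W_{kr}$ is the orthogonal sum of these spaces.
\end{lemma}

\begin{proof}
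Put $Y_m=\sh^{k-r-m}Z_m$. By adjointness $W_{kr}=Z_{k-r}\oplus\sh\,W_{(k-1)r}$, where $W_{(r-1)r}=0$. So the $Y_m$ span $W_{kr}$, by induction on $k$. By \eqref{ladder}, the self-adjoint operator $\del\,\sh$ acts on $Y_m$ as $(k+1-r-m)(k+1+m)$. These numbers strictly decrease in $m$, so the $Y_m$ are orthogonal.

Again by \eqref{ladder}, $\sh^t\del^t$ acts on $Y_m$ as a scalar, which is zero exactly when $t>k-r-m$. Hence $\ker\del^t=\ker\sh^t\del^t=\bigoplus_{m>k-r-t}Y_m$, and therefore $W_{krm}=Y_m$.
\end{proof}

The eigenvalues of $\del\,\sh$ are positive, so $\sh$ is injective. Thus for $r\ge1$,
$$\dim W_{krm}=\dim Z_m=\Bigl[\tbinom{r+m}{r}-\tbinom{r+m-1}{r}\Bigr](d-1)^r=\tbinom{r+m-1}{m}(d-1)^r.$$

Now $\sh$ inserts every letter of $\Sigma$ in every slot. Given an occurrence of $u$ in $w$, the other $n-k$ letters of $w$ can be inserted in $(n-k)!$ orders. Therefore
$$\sh^{n-k}f=(n-k)!\sum_{w\in\Sigma^n}\#f(w)\,w .$$
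For $f\in W_{krm}$, adjointness and \eqref{ladder} give
$$\Exp[\#f\,\#f']=\frac{\langle\del^{n-k}\sh^{n-k}f,f'\rangle_\bp}{(n-k)!^2}
=\frac{\prod_{\ell=k+1}^n(\ell+m)(\ell-r-m)}{(n-k)!^2}\,\langle f,f'\rangle_\bp .$$
This is the exact formula. Multiplying by $n^r/\binom nk^2$ gives the limit. \qed

\subsection{Proof of Theorem~\ref{main1}}

Write $f=\sum_mf_m$ with $f_m\in W_{krm}$, and apply Theorem~\ref{main2} to each term. The limit of $n^r\Exp[(\bar\#f)^2]$ is a combination of the numbers $\langle f_m,f_m\rangle_\bp$ with positive coefficients. If $r'\ne r$, then $\langle f_m,f'\rangle_\bp=0$ for all $m$, so the mixed moment vanishes. \qed

\section{Multi-Sample}

\subsection{Proof of Theorem~\ref{main3}}

Both multi-sample theorems rest on one formula for second moments. It involves the following form.

\begin{definition}
Let $E:=\exp(\del_\TA)=\sum_t\del_\TA^t/t!$, a finite sum on every word. For combinations $g,h$ of words over $\{\TA,\TB\}$, of any lengths, the \emph{merging form} is
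$$B(g,h):=\langle Eg,Eh\rangle .$$
\end{definition}

Since $E$ is invertible, $B$ is positive definite. The operator $E$ sums over all ways to delete a set of $\TA$s. Keeping $e$ letters from a run $\TA^c$ can be done in $\binom ce$ ways, and $\sum_e\binom ce\binom{c'}e=\binom{c+c'}c$. Hence
\begin{equation}\label{product}
B\bigl(\TA^{c_0}\TB\TA^{c_1}\cdots\TB\TA^{c_q},\;\TA^{c'_0}\TB\TA^{c'_1}\cdots\TB\TA^{c'_q}\bigr)=\prod_{t=0}^q\binom{c_t+c'_t}{c_t}.
\end{equation}

For $I\subseteq\{1,\dots,k\}$, let $u_I$ be the subword of $u$ in the positions $I$. Let $e_I$ be the word of length $k$ with $\TB$ in these positions and $\TA$ elsewhere.

\begin{definition}
The \emph{marginal} of $f\in W_\kpa$ at a word $v$ over $\Sigma$ is
$$f^v:=\sum_{|I|=|v|}\Bigl(\sum_{u\,:\,u_I=v}f_u\Bigr)e_I .$$
\end{definition}

\begin{lemma}\label{moment}
Let $f,f'\in W_\kpa$. Write $\kpa!=\prod_\TX k_\TX!$ and $n_v=\prod_tn_{v_t}$. As $\min_\TX n_\TX\to\infty$,
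$$\Exp[\tilde\#f\,\tilde\#f']=\sum_{|v|\le k}\frac{(\kpa!)^2+o(1)}{(2k-|v|)!\;n_v}\,B(f^v,f'^v).$$
\end{lemma}

\begin{proof}
The product $\#u\,\#u'$ counts pairs of occurrences. Suppose that the positions shared by a pair have indices $I$ in $u$ and $I'$ in $u'$, so that $u_I=u'_{I'}=:v$. The unshared positions can be interleaved arbitrarily within each of the $|v|+1$ gaps. By \eqref{product}, there are $B(e_I,e_{I'})$ interleavings.

Fix one of them, and put $\ell=2k-|v|$. The union of the two occurrences can be placed in $\binom n\ell$ ways. The letters there are prescribed, and $2k_\TX-\#\TX(v)$ of them equal $\TX$. In terms of falling factorials, they appear with probability $\prod_\TX(n_\TX)_{2k_\TX-\#\TX(v)}/(n)_\ell$. Summing with weights $f_uf'_{u'}$ gives
$$\Exp[\#f\,\#f']=\sum_{|v|\le k}\frac{\prod_\TX(n_\TX)_{2k_\TX-\#\TX(v)}}{(2k-|v|)!}\,B(f^v,f'^v).$$
Divide by $\prod_\TX\binom{n_\TX}{k_\TX}^2$.
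\end{proof}

\begin{lemma}\label{rank}
Let $0\ne f\in W_{\kpa r}$. Then $f^v=0$ whenever $|v|<r$, and $f^v\ne0$ for some $v$ of length $r$.
\end{lemma}

\begin{proof}
Let $U_t\subseteq W_\kpa$ be the submodule spanned by the sums $\sum_{u:u_I=v}u$ with $|I|=|v|=t$. All marginals of $f$ at words of length $t$ vanish if and only if $f\perp U_t$.

For a fixed $I$, these sums span the vectors invariant under the group $S_{k-t}$ that permutes the positions outside $I$. By the branching rule, such a vector has no component in $W_{\kpa r'}$ for $r'>t$. On the other hand, if $r'\le t$ then each simple submodule of $W_{\kpa r'}$ contains a nonzero invariant vector, and so lies in $U_t$. Thus $U_t=\bigoplus_{r'\le t}W_{\kpa r'}$, and the lemma follows.
\end{proof}

Under the assumptions of Theorem~\ref{main3}, $n_v\sim n^{|v|}\prod_tp_{v_t}$. The two lemmas give
$$n^r\Exp[(\tilde\#f)^2]\;\longrightarrow\;\frac{(\kpa!)^2}{(2k-r)!}\sum_{v\in\Sigma^r}\frac{B(f^v,f^v)}{p_{v_1}\cdots p_{v_r}}\;>\;0 .$$
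For $r'\ne r$ they give $\Exp[\tilde\#f\,\tilde\#f']=O(n^{-\max(r,r')})=o(n^{-(r+r')/2})$. \qed

\subsection{Proof of Theorem~\ref{main4}}

From now on $\Sigma=\{\TA,\TB\}$. We first reduce the problem to the form $B$ on a Specht module. We then find its eigenvalues there, and finally check that the components fill the whole module.

\subsubsection{The Leading Marginals}

Fix $1\le r\le k_\TB$, and put
$$l:=k_\TB-r,\qquad T:=\Tab^l/l!,\qquad N:=\binom{k-2r}{l}=\frac{(k-2r)!}{(k_\TA-r)!\,(k_\TB-r)!}.$$

\begin{lemma}\label{transfer}
For $g\in S^{(k-r,r)}$ and $v\in\Sigma^r$,
$$T^*Tg=Ng,\qquad (Tg)^v=(-1)^{\#\TA(v)}Ng .$$
In particular, $T/\sqrt N$ is an isometry from $S^{(k-r,r)}$ onto $W_{\kpa r}$.
\end{lemma}

\begin{proof}
The second identity says that for every $r$-set $I$, erasing from $Tg$ the positions outside $I$ leaves $N\langle g,e_I\rangle(\TB-\TA)^r$. This claim and the first identity are linear in $g$ and invariant under reordering. So by \eqref{generator} we may take $g=(\TA\TB-\TB\TA)^r\TA^{k-2r}$.

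Both derivations $\Tab$ and $\Tba$ kill $\TA\TB-\TB\TA$. Hence
$$Tg=(\TA\TB-\TB\TA)^r\,\sigma,$$
where $\sigma$ is the sum of the $N$ words of length $k-2r$ with $l$ letters $\TB$. The operator $T^*=\Tba^l/l!$ turns each of them back into $\TA^{k-2r}$, so $T^*Tg=Ng$.

Erasing both positions of a factor $\TA\TB-\TB\TA$ gives $0$. Erasing only the first gives $\TB-\TA$, and erasing only the second gives $-(\TB-\TA)$. So $Tg$ leaves $0$ unless $I$ consists of one position from each of the $r$ factors. In that case it leaves $\pm N(\TB-\TA)^r$, with a minus sign for each first position in $I$. The coefficient $\langle g,e_I\rangle\in\{0,\pm1\}$ obeys the same rule, which proves the claim.

Finally, $T$ is equivariant, so it maps $S^{(k-r,r)}$ onto its unique copy in $W_\kpa$.
\end{proof}

\subsubsection{Eigenvalues of the Merging Form}

The next lemma is the heart of the proof.

\begin{lemma}\label{three}
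If $g\in W_{(p,q)}$ and $h\in W_{(p',q)}$, then
\begin{equation}\label{Ba}
B(\sh_\TA g,h)=(p+p'+q+1)\,B(g,h).
\end{equation}
If $\Tba h=0$, then for every $g$,
\begin{equation}\label{Bb}
B(\sh_\TB g,h)=0,\qquad B(\Tab g,h)=-B(g,\del_\TB h).
\end{equation}
\end{lemma}

\begin{proof}
Take words as in \eqref{product}. The operator $\sh_\TA$ lengthens the run $\TA^{c_t}$ in $c_t+1$ ways, and
$$(c_t+1)\binom{c_t+1+c'_t}{c_t+1}=(c_t+c'_t+1)\binom{c_t+c'_t}{c_t}.$$
Summing over $t=0,\dots,q$ gives \eqref{Ba}.

By Lemma~\ref{comm}, $[\del_\TA,\sh_\TB]=\Tab$ and $[\del_\TA,\Tba]=\del_\TB$. Both right-hand sides commute with $\del_\TA$, and so with $E$. It follows that
$$E\,\sh_\TB=(\sh_\TB+\Tab)E,\qquad E\,\Tba=(\Tba+\del_\TB)E .$$
If $\Tba h=0$, then $(\Tba+\del_\TB)Eh=0$. Taking adjoints,
\begin{align*}
B(\sh_\TB g,h)&=\langle Eg,(\del_\TB+\Tba)Eh\rangle=0,\\
B(\Tab g,h)&=\langle Eg,\Tba Eh\rangle=-\langle Eg,E\del_\TB h\rangle .\qedhere
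\end{align*}
\end{proof}

Say that $g\in S^{(p,q)}$ \emph{has eigenvalue} $\mu$ if $B(g,h)=\mu\langle g,h\rangle$ for all $h\in S^{(p,q)}$.

\begin{prop}\label{eigen}
Every element of $S^{(p,q)}_{ij}$ has eigenvalue
$$\mu^{(p,q)}_{ij}:=\frac{(2p+q)!\,(p-q+1)!}{i!\,(2p+q-i-j)!\,(p-q+1+j)!}.$$
\end{prop}

\begin{proof}
First let $j=0$. Take $\xi\in K^{(p-i,q)}$ and $h\in S^{(p,q)}$. Since $E\xi=\xi$, we have $B(\xi,h)=\langle\xi,\del_\TA^ih\rangle/i!$. Applying \eqref{Ba} $i$ times,
$$B(\sh_\TA^i\xi,h)=\frac{(2p+q)!}{(2p+q-i)!}\,B(\xi,h)=\binom{2p+q}{i}\langle\sh_\TA^i\xi,h\rangle ,$$
as required. Next, suppose that $g\in S^{(p,q-1)}$ has eigenvalue $\mu$, and let $h\in S^{(p,q)}$. By \eqref{Bb}, then \eqref{Ba}, and then Lemma~\ref{lift}(a,b),
$$B(\Lift g,h)=\frac{B(\sh_\TA g,\del_\TB h)}{p-q+2}=\frac{2p+q}{p-q+2}\,B(g,\del_\TB h)=\frac{2p+q}{p-q+2}\,\mu\,\langle\Lift g,h\rangle .$$
Since $\mu^{(p,q)}_{ij}=\frac{2p+q}{p-q+2}\,\mu^{(p,q-1)}_{i,j-1}$, the proposition follows by induction on $j$.
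\end{proof}

\subsubsection{Completeness of the Decomposition}

\begin{prop}\label{complete}
Let $p\ge q\ge1$. Then $S^{(p,q)}$ is the orthogonal sum of the spaces $S^{(p,q)}_{ij}$, and $\dim S^{(p,q)}_{ij}=s(p-i-1,\,q-j-1)$.
\end{prop}

\begin{proof}
\emph{Orthogonality.} We use the standard argument for highest weight vectors. Call $\del_\TA,\del_\TB,\Tba$ \emph{lowering} operators, and call their adjoints $\sh_\TA,\sh_\TB,\Tab$ \emph{raising} operators. The spaces $K$ are killed by all three lowering operators, because $\del_\TB=[\del_\TA,\Tba]$. Let $\xi$ and $\xi'$ lie in spaces $K$ of different compositions. By adjointness, it suffices to prove that
\begin{equation}\label{orth}
\langle X\xi,\xi'\rangle=0\quad\text{for every product $X$ of raising and lowering operators.}
\end{equation}
We induct on the number of factors, the empty product being clear. By Lemma~\ref{comm}, a commutator of two of the six operators either is one of them up to sign, or acts as a scalar on each composition. So by induction, permuting the factors of $X$ does not change $\langle X\xi,\xi'\rangle$. If some factor is lowering, move it to the right end, where it kills $\xi$. Otherwise the adjoint of the leftmost factor kills $\xi'$.

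\smallskip
\emph{Spanning.} For $p\ge q\ge0$ we claim that
$$S^{(p,q)}=K^{(p,q)}+\sh_\TA S^{(p-1,q)}+\Lift S^{(p,q-1)} .$$
Let $h\in S^{(p,q)}$ be orthogonal to the last two terms. By Lemma~\ref{lift}, $\|\del_\TB h\|^2=\langle\Lift\del_\TB h,h\rangle=0$. Hence $\Tba\del_\TA h=\del_\TA\Tba h-\del_\TB h=0$, that is, $\del_\TA h\in S^{(p-1,q)}$. Then $\|\del_\TA h\|^2=\langle\sh_\TA\del_\TA h,h\rangle=0$, so $h\in K^{(p,q)}$, proving the claim.

By Lemma~\ref{lift}(a,c), $\Lift\,\sh_\TA S^{(p-1,q-1)}\subseteq\sh_\TA S^{(p-1,q)}$. So induction on $q$ gives
$$S^{(p,q)}=\sh_\TA S^{(p-1,q)}+\sum_{j=0}^q\Lift^jK^{(p,q-j)} .$$
Iterating in $p$ until we reach $S^{(q-1,q)}=0$, we find that $S^{(p,q)}$ is spanned by the spaces $\sh_\TA^i\Lift^jK^{(p-i,q-j)}$ with $i\le p-q$ and $j\le q$. When $q\ge1$, those with $j=q$ vanish, since $\del_\TA\TA^{p-i}\ne0$. The others equal $S^{(p,q)}_{ij}$ by Lemma~\ref{lift}(c).

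\smallskip
\emph{Dimensions.} We compute $\dim K^{(p,q)}$ for $p\ge q\ge1$ by taking the kernels of three surjections in turn. The derivation $\del_\TX$ has the right inverse
$$g\;\longmapsto\;\sum_{t\ge0}\frac{(-1)^t}{(t+1)!}\,\TX^{t+1}\,\del_\TX^tg ,$$
as one sees by telescoping. For $\TX=\TB$ this map preserves $\ker\del_\TA$. So $\del_\TA$ is onto, and $\del_\TB$ maps $\ker\del_\TA$ onto itself. It follows that $\ker\del_\TA\cap W_{(p,q)}$ has dimension $\binom{p+q}{q}-\binom{p+q-1}{q}=\binom{p+q-1}{q-1}$, and that
$$H^{(p,q)}:=\ker\del_\TA\cap\ker\del_\TB\cap W_{(p,q)}$$
has dimension $\binom{p+q-1}{q-1}-\binom{p+q-2}{q-2}=\binom{p+q-2}{q-1}$. Likewise $\dim H^{(p+1,q-1)}=\binom{p+q-2}{q-2}$.

By Lemma~\ref{comm}, both $\Tab$ and $\Tba$ preserve $\ker\del_\TA\cap\ker\del_\TB$. The map $\Tba:H^{(p,q)}\to H^{(p+1,q-1)}$ is onto, because its adjoint is injective by \eqref{norms}. Its kernel is $K^{(p,q)}$, so $\dim K^{(p,q)}=s(p-1,q-1)$.

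Therefore $\dim S^{(p,q)}_{ij}\le s(p-i-1,q-j-1)$. Pascal's rule $s(p,q)=s(p-1,q)+s(p,q-1)$, together with $s(p,-1)=s(q-1,q)=0$, gives
$$\sum_{i=0}^{p-q}\sum_{j=0}^{q-1}s(p-i-1,q-j-1)=\sum_{i=0}^{p-q}s(p-i,q-1)=s(p,q)=\dim S^{(p,q)} .$$
Since the spaces span $S^{(p,q)}$, all these bounds are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
By definition, $W_{\kpa rij}=TS^{(k-r,r)}_{ij}$. So Lemma~\ref{transfer} and Proposition~\ref{complete} give the orthogonal decomposition \eqref{refine}. The dimensions agree because $s(p-1,q-1)=\frac{(p-q+1)(p+q-2)!}{p!\,(q-1)!}$. In particular, $\langle f,f'\rangle=0$ unless $(r,i,j)=(r',i',j')$.

Put $\varepsilon=\frac1{n_\TA}+\frac1{n_\TB}=\frac{n}{n_\TA n_\TB}$, which tends to zero, and note that $\sum_{|v|=t}1/n_v=\varepsilon^t$. By Lemma~\ref{rank}, only the words with $|v|\ge\max(r,r')$ contribute in Lemma~\ref{moment}. If $r\ne r'$, the mixed moment is therefore $O(\varepsilon^{\max(r,r')})=o(\varepsilon^{(r+r')/2})$, as claimed.

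If $r=r'$, write $f=Tg$ and $f'=Tg'$ with $g\in S^{(k-r,r)}_{ij}$ and $g'\in S^{(k-r,r)}$, and let $\mu=\mu^{(k-r,r)}_{ij}$. By Lemma~\ref{transfer} and Proposition~\ref{eigen}, every $v$ of length $r$ satisfies
$$B(f^v,f'^v)=N^2B(g,g')=N^2\mu\,\langle g,g'\rangle=N\mu\,\langle f,f'\rangle .$$
The longer words contribute $O(\varepsilon^{r+1})$. Hence
$$\varepsilon^{-r}\,\Exp[\tilde\#f\,\tilde\#f']\;\longrightarrow\;\frac{(k_\TA!)^2(k_\TB!)^2}{(2k-r)!}\,N\mu\,\langle f,f'\rangle=\Lambda_{\kpa rij}\,\langle f,f'\rangle .$$
This completes the proof.
\end{proof}

\begin{rmk*}
As in \S\ref{one}, the vector $\sum_w\#f(w)\,w\in W_\bn$ is a multiple of $\sh_\TA^{n_\TA-k_\TA}\sh_\TB^{n_\TB-k_\TB}f$. So \eqref{orth} shows that two distinct components $W_{\kpa rij}$ and $W_{\kpa ri'j'}$ of the same order are exactly uncorrelated, for all $n_\TA\ge k_\TA$ and $n_\TB\ge k_\TB$.
\end{rmk*}

\begin{thebibliography}{ABCCL24}

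\bibitem[ABCCL24]{ABCCL}
I.~Axelrod-Freed, S.~Brauner, J.~H.-H.~Chiang, P.~Commins and V.~Lang.
Spectrum of random-to-random shuffling in the Hecke algebra. arXiv:2407.08644, 2024.

\bibitem[BCGS25]{BCGS}
S.~Brauner, P.~Commins, D.~Grinberg and F.~Saliola.
The $q$-deformed random-to-random family in the Hecke algebra. arXiv:2503.17580, 2025.

\bibitem[CFL58]{CFL}
K.-T.~Chen, R.~H.~Fox and R.~C.~Lyndon.
Free differential calculus, IV. The quotient groups of the lower central series. \emph{Ann. of Math.} 68:81--95, 1958.

\bibitem[Dia88]{Dia}
P.~Diaconis.
\emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics, 1988.

\bibitem[DS18]{DS}
A.~B.~Dieker and F.~V.~Saliola.
Spectral analysis of random-to-random Markov chains. \emph{Adv. Math.} 323:427--485, 2018.

\bibitem[ELT20]{ELT}
C.~Even-Zohar, T.~Lakrec and R.~J.~Tessler.
Spectral analysis of word statistics. arXiv:2012.00742, 2020. Extended abstract in \emph{S\'em. Lothar. Combin.} 85B, Article 81, 2021.

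\bibitem[Jam78]{Jam}
G.~D.~James.
\emph{The Representation Theory of the Symmetric Groups}. Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem[JN91]{JN}
S.~Janson and K.~Nowicki.
The asymptotic distributions of generalized U-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90:341--375, 1991.

\bibitem[Sag01]{Sag}
B.~E.~Sagan.
\emph{The Symmetric Group}, second edition. Graduate Texts in Mathematics 203, Springer, 2001.

\bibitem[Sta88]{Sta}
R.~P.~Stanley.
Differential posets. \emph{J. Amer. Math. Soc.} 1:919--961, 1988.

\end{thebibliography}

\end{document}
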